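\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{newTheorem}{Theorem}
\newtheorem{newcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\def\ddbar{\sqrt{-1}\partial\bar{\partial}}
\def\pr{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[A Chern inequality for the J-flow and CSCK metrics]{A Chern inequality for the J-flow and constant scalar curvature K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a projective $n$-fold with ample canonical bundle. We prove that a K\"ahler class $\alpha$ contains a constant scalar curvature K\"ahler metric as soon as
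$$\frac{(K_M\cdot\alpha^{n-1})^n}{(\alpha^n)^{n-1}}<K_M^n+(2n)^{-7n}.$$
A similar inequality implies the convergence of the J-flow, which answers a question of Hashimoto and Keller. For arbitrary $\alpha$, the subvarieties that obstruct the J-flow lie in an algebraic set whose degree is bounded linearly by the Khovanskii--Teissier deficit. We also show that the K\"ahler cone contains a ball around $K_M$ whose radius, in the Hodge norm, depends only on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper, $M$ is a connected complex projective manifold of dimension $n\geq2$. Let $\alpha,\beta$ be K\"ahler classes on $M$, not necessarily rational, and put $\gamma=\beta\cdot\alpha^{n-1}/\alpha^n$. For K\"ahler forms $\omega\in\alpha$ and $\chi\in\beta$, the J-flow of Donaldson \cite{Do99} and X.X.~Chen \cite{Ch00} is
\begin{equation}\label{Jflow}
\frac{\partial\phi_t}{\partial t}=\gamma-\frac{\chi\wedge\omega_{\phi_t}^{n-1}}{\omega_{\phi_t}^n},\qquad \omega_\phi=\omega+\ddbar\phi .
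\end{equation}
Its stationary points, the \emph{critical metrics}, solve
\begin{equation}\label{critical}
\chi\wedge\omega_\phi^{n-1}=\gamma\,\omega_\phi^n .
\end{equation}

The main interest of this equation comes from constant scalar curvature K\"ahler (CSCK) metrics. Suppose that $K_M$ is ample. The canonical class then contains a K\"ahler--Einstein metric, but Ross \cite{Ro06} showed that other K\"ahler classes may contain no CSCK metric. A solution of \eqref{critical} with $\beta=K_M$ makes the Mabuchi functional of $\alpha$ proper \cite{Ch00,SW08}, and so produces a CSCK metric in $\alpha$ by the theorem of Chen and Cheng \cite{CC21}.

Much is known about the solvability of \eqref{critical}. Weinkove \cite{We06} proved it when $n\gamma\alpha-(n-1)\beta$ is a K\"ahler class. Call an irreducible subvariety $V$ of dimension $p$, with $0<p<n$, \emph{destabilizing} if
\begin{equation}\label{destab}
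(n\gamma\,\alpha^p-p\,\beta\cdot\alpha^{p-1})\cdot V\leq0 .
\end{equation}
Lejmi and Sz\'ekelyhidi \cite{LS15} conjectured that a critical metric exists exactly when there is no such $V$. This was established by G.~Chen \cite{GC21} in a uniform version, and by Datar--Pingali \cite{DP21} and Song \cite{So20} in general. More recently, Sivaram--Sj\"ostr\"om Dyrefelt \cite{SSD26} and Liu \cite{Liu26} proved finiteness theorems for the optimal destabilizing subvarieties. For CSCK metrics themselves, the uniform Yau--Tian--Donaldson correspondence is now available, see \cite{Tr26} and the references there.

To apply any of these criteria one must control the K\"ahler cone of $M$, its subvarieties, or its test configurations. In the introduction of \cite{HK}, Hashimoto and Keller asked whether simple Chern inequalities could guarantee a critical metric, and hence a neighbourhood of the canonical class made of CSCK classes. Their own numerical criteria in dimension $n>2$ assume that $\gamma\alpha-\beta$ is nef. This class has degree zero with respect to $\alpha$, so they apply only when $\alpha$ and $\beta$ are proportional.

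In this paper we answer their question in every dimension. The quantity that we use is the deficit in the Khovanskii--Teissier inequality,
$$\Delta(\alpha,\beta)=\frac{(\beta\cdot\alpha^{n-1})^n}{(\alpha^n)^{n-1}}-\beta^n\ \geq 0 .$$
We prove that if $K_M$ is ample and
\begin{equation}\label{main}
\Delta(\alpha,K_M)<(2n)^{-7n},
\end{equation}
then the J-flow converges and $\alpha$ contains a CSCK metric (Theorem \ref{thmcsck}). The condition involves three intersection numbers. The constant depends neither on the complex structure nor on the volume $K_M^n$, so it is uniform over an unbounded family of manifolds. We have not tried to optimize it. However, the statement is false with $2^n(n+2)$ in its place, on manifolds of arbitrarily large volume (Proposition \ref{example}).

This criterion is the first case of a theorem in the spirit of Reider \cite{Re88}, valid for every K\"ahler class. All the destabilizing subvarieties lie in one algebraic set of degree at most $(2n)^{7n}\Delta$ (Theorem \ref{thmreider}). Finally, in Section \ref{sectball} we remove the assumption that $\alpha$ is K\"ahler. If $\eta$ is any real $(1,1)$-class with
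$$\eta\cdot K_M^{n-1}=0,\qquad -\eta^2\cdot K_M^{n-2}<(2n)^{-8n},$$
then $K_M+\eta$ is a K\"ahler class and contains a CSCK metric (Theorem \ref{thmball}).

On surfaces, statements of this kind follow from the Hodge index theorem and adjunction (Remark \ref{surfaces}). For $n\geq3$ we know of no earlier result of this type. The proof builds on two known arguments. The proof of the Diskant inequality by Boucksom, Favre and Jonsson \cite{BFJ09} shows that removing the singularities of a suitable current in $\gamma\alpha-t\beta$ from $\gamma\alpha$ costs a volume of order $\Delta$. Demailly's method \cite{De92} bounds the degrees of the Lelong level sets of a current by its total self-intersection, which would give bounds growing with $\beta^n$. We bound these degrees by the lost volume instead (Theorem \ref{thmbase}).

\section{Positivity of $(1,1)$-classes}\label{sectprelim}

In this section we collect the known results that we need. We identify line bundles and divisors with their classes. A class on $M$ and its pull-back to a modification are denoted by the same letter.

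\subsection{The deficit}

For nef classes $A,A',C_1,\dots,C_{n-2}$ on a compact K\"ahler $n$-fold, and $C=C_1\cdots C_{n-2}$, the Khovanskii--Teissier inequality (see \cite{DN06}) reads
\begin{equation}\label{KT}
(A\cdot A'\cdot C)^2\geq(A^2\cdot C)(A'^2\cdot C).
\end{equation}
It implies that $j\mapsto A^j\cdot A'^{\,n-j}$ is log-concave, and that
\begin{equation}\label{BM}
((A+A')^n)^{1/n}\geq (A^n)^{1/n}+(A'^{\,n})^{1/n}.
\end{equation}
Suppose moreover that $A-A'=F$ is an effective $\mathbb R$-divisor. For any product $C$ of $n-k$ nef classes we then have
\begin{equation}\label{mono}
(A^k-A'^{\,k})\cdot C=\sum_{j=0}^{k-1}F\cdot A^j\cdot A'^{\,k-1-j}\cdot C\ \geq\ F\cdot A'^{\,k-1}\cdot C\ \geq 0 .
\end{equation}

\begin{definition}
The \emph{deficit} of two K\"ahler classes is $\Delta(\alpha,\beta)=(\gamma\alpha)^n-\beta^n$. We say that $\alpha$ is \emph{normalized} if $\gamma=1$.
\end{definition}

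The deficit is unchanged when $\alpha$ is rescaled, and $\gamma\alpha$ is normalized. For normalized $\alpha$ we have
$$\alpha^n=\beta\cdot\alpha^{n-1}=\beta^n+\Delta .$$
By log-concavity the numbers $\beta^j\cdot\alpha^{n-j}$ are then non-increasing in $j$, so $\Delta\geq0$. If $\Delta=0$ they are all equal, and the Hodge index theorem gives $\alpha=\beta$.

\subsection{Currents and volumes}

All currents below are closed, of bidegree $(1,1)$, and bounded below by a smooth form. We put $dd^c=\frac1\pi\ddbar$, so that $dd^c\log|f|=[f=0]$. We write $\nu(T,x)$ for the Lelong number and $E_c(T)=\{x:\nu(T,x)\geq c\}$. For $c>0$ this is a proper algebraic subset of $M$, by Siu's theorem. A \emph{K\"ahler current} is one that dominates a K\"ahler form. We say that $S$ is \emph{less singular} than $T$ if their local potentials satisfy $\psi_S\geq\psi_T-O(1)$.

A current $T$ has \emph{analytic singularities} if there are a coherent ideal $\fa$ and $\lambda>0$ such that its local potentials are $\lambda\log\sum|f_i|+O(1)$, where the $f_i$ generate $\fa$. Then $\nu(T,x)=\lambda\ord_x\fa$, and we call the zero set of $\fa$ the \emph{polar set} of $T$. A \emph{resolution} of $T$ is a modification $\mu:M'\to M$, with $M'$ smooth and projective, such that $\fa\cdot\scO_{M'}=\scO(-G)$ for a divisor $G$. We put
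$$F_T=\lambda G,\qquad P_T=\mu^*\{T\}-F_T .$$
If $T\geq0$, then $\mu^*T-[F_T]$ is positive with bounded potentials, so $P_T$ is nef. If $S$ is less singular than $T$ and both have analytic singularities, then $F_S\leq F_T$ on a common resolution.

The volume of a real $(1,1)$-class is non-negative, is invariant under modifications, and does not decrease when an effective divisor is added. It equals the top self-intersection for nef classes.

\begin{theorem}\label{volumes}
On a projective manifold of dimension $n$, the following hold.
\begin{enumerate}
\item \emph{(Boucksom \cite{Bo02}.)} If $\vol(D)>0$, then $\vol(D)$ is the supremum of $P_T^n$ over the K\"ahler currents $T\in D$ with analytic singularities.
\item \emph{(Witt Nystr\"om \cite[Theorem B]{WN19}.)} If $A,A'$ are nef $(1,1)$-classes, then $\vol(A-A')\geq A^n-nA^{n-1}\cdot A'$.
\end{enumerate}
\end{theorem}

Let $\pi:\pr(T_M)\to M$ be the bundle of rank one quotients of the tangent bundle.

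\begin{definition}
A number $B>0$ is a \emph{curvature bound} for $\beta$ if $c_1(\scO_{\pr(T_M)}(1))+B\pi^*\beta$ is a K\"ahler class.
\end{definition}

In that case, for any K\"ahler form $\chi\in\beta$, the bundle $\scO_{\pr(T_M)}(1)$ has a metric with Chern form at least $-B\pi^*\chi$. This is the hypothesis of Demailly's regularization theorem, which we use in the following form.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.7]{De92}}]\label{demailly}
Let $B$ be a curvature bound for $\beta$, let $\chi\in\beta$ be a K\"ahler form, and let $T\geq a\chi$ with $a\in\mathbb R$. Fix $\epsilon>0$.
\begin{enumerate}
\item For each $c>0$ there is a current $T'\in\{T\}$, less singular than $T$ and smooth outside $E_c(T)$, such that
$$T'\geq(a-cB-\epsilon)\chi,\qquad \nu(T',\cdot)=\max\{\nu(T,\cdot)-c,0\}.$$
\item There is a current $S\in\{T\}$ with analytic singularities, less singular than $T$, such that
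$$S\geq(a-\epsilon)\chi,\qquad \nu(T,\cdot)-\epsilon\leq\nu(S,\cdot)\leq\nu(T,\cdot).$$
\end{enumerate}
\end{theorem}

\section{Relationship between the deficit and base loci}\label{sectbase}

The aim of this section is the following estimate, from which our criteria will be deduced. The volume $\beta^n$ does not appear on the right-hand side of \eqref{degbound}.

\begin{newTheorem}\label{thmbase}
Let $\alpha,\beta$ be K\"ahler classes on $M$ with deficit $\Delta$, and let $B$ be a curvature bound for $\beta$. Let $0<\delta<1/2$ and assume that $(n-1)\Delta<\delta^n\beta^n$. Then there are algebraic subsets $Z_1,\dots,Z_n$ of $M$, with $Z_q$ empty or of pure codimension $q$, such that
\begin{equation}\label{degbound}
\beta^{n-q}\cdot Z_q\ \leq\ \frac{n}{\delta^n(1-2\delta)^{n-q}}\Big(\frac{nB}{\delta}\Big)^q\,\Delta ,
\end{equation}
and such that $\gamma\alpha-(1-2\delta)\beta$ contains a K\"ahler current which is smooth outside $Z_1\cup\dots\cup Z_n$.
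\end{newTheorem}

If $\Delta=0$, then $\gamma\alpha=\beta$ and we take every $Z_q$ empty. In the rest of the section we assume that $\Delta>0$ and that $\alpha$ is normalized. We write $b=\beta^n$.

\subsection{The loss of volume}

The first lemma is an additive form of the Diskant inequality. Its proof follows that of \cite[Theorem F]{BFJ09}.

\begin{lemma}\label{diskant}
For $0\leq t\leq1$ we have $\vol(\alpha-t\beta)\geq(1-t)^nb-(nt-1)\Delta$.
\end{lemma}

\begin{proof}
Put $v(s)=\vol(\alpha-s\beta)$ and $g(s)=(1-s)^{n-1}b+\Delta$. We claim that
\begin{equation}\label{step}
v(s+h)\geq v(s)-nh\,g(s)\qquad\text{for }0\leq s<s+h\leq1 .
\end{equation}
This is clear if $v(s)=0$. Otherwise, let $T\in\alpha-s\beta$ be a K\"ahler current with analytic singularities and let $P=P_T$. Define $r\geq0$ by $\beta\cdot P^{n-1}=r^{n-1}b$. Log-concavity gives $\beta^{n-j}\cdot P^j\geq r^jb$ for $0\leq j\leq n-1$. The class $P+s\beta=\alpha-F_T$ is nef, so by \eqref{mono},
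$$(r+s)^{n-1}b\leq\beta\cdot(P+s\beta)^{n-1}\leq\beta\cdot\alpha^{n-1}=b+\Delta .$$
If $r\geq1-s$, the convexity of $x\mapsto x^{n-1}$ yields
$$r^{n-1}-(1-s)^{n-1}\leq(r+s)^{n-1}-1\leq\Delta/b .$$
Hence $\beta\cdot P^{n-1}\leq g(s)$, and this also holds when $r<1-s$. By Theorem \ref{volumes}(2) on the resolution,
$$v(s+h)\geq\vol(P-h\beta)\geq P^n-nh\,g(s).$$
Taking the supremum over $T$ proves \eqref{step}.

Now sum \eqref{step} over a subdivision of $[0,t]$ and let the mesh tend to zero. Since $v(0)=b+\Delta$, we get $v(t)\geq b+\Delta-n\int_0^tg(s)\,ds$, which is the statement.
\end{proof}

\begin{lemma}\label{loss}
Under the hypotheses of Theorem \ref{thmbase}, there is a K\"ahler current $T\in\alpha-(1-\delta)\beta$ with analytic singularities such that $\alpha-F_T$ is nef and
$$\alpha^n-(\alpha-F_T)^n\leq n\delta^{-n}\Delta .$$
\end{lemma}

\begin{proof}
Define $\rho\in(0,1)$ by $\rho^n\delta^nb=\delta^nb-(n-1)\Delta$. Since $\Delta>0$, Lemma \ref{diskant} with $t=1-\delta$ gives the strict inequality $\vol(\alpha-(1-\delta)\beta)>\rho^n\delta^nb$. By Theorem \ref{volumes}(1) we can choose $T$ with $P_T^n\geq\rho^n\delta^nb$. The class $\alpha-F_T=P_T+(1-\delta)\beta$ is nef, and \eqref{BM} gives
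$$(\alpha-F_T)^n\geq(\rho\delta+1-\delta)^nb\geq\rho^nb=b-(n-1)\delta^{-n}\Delta .$$
We conclude with $\alpha^n=b+\Delta\leq b+\delta^{-n}\Delta$.
\end{proof}

Conversely, each component of a polar set accounts for a definite loss of volume. We write $\nu(S,V)$ for the generic Lelong number of $S$ along $V$.

\begin{lemma}\label{segre}
Let $S$ be a current with analytic singularities such that $\alpha-F_S-\tau\beta$ is nef for some $\tau>0$. Then for $1\leq q\leq n$,
$$\alpha^n-(\alpha-F_S)^n\geq\tau^{n-q}\sum_V\nu(S,V)^q\,\beta^{n-q}\cdot V,$$
where $V$ runs over the irreducible components of codimension $q$ of the polar set of $S$.
\end{lemma}

\begin{proof}
Let $\fa,\lambda,\mu,G$ be attached to $S$ as in Section \ref{sectprelim}, and put $L=\alpha-\lambda G$. Let $G_V$ be the part of $G$ made of the components whose image is $V$. Both $L$ and $L-\tau\beta$ are nef, so \eqref{mono} gives
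$$\alpha^n-L^n\geq\lambda\,G\cdot L^{n-1}\geq\tau^{n-q}\sum_V\lambda\,G_V\cdot L^{q-1}\cdot\beta^{n-q}.$$
Since $\dim V=n-q$, the class $\alpha\cdot\beta^{n-q}$ vanishes on $G_V$. Therefore
$$\lambda\,G_V\cdot L^{q-1}\cdot\beta^{n-q}=\lambda^q\,G_V\cdot(-G)^{q-1}\cdot\beta^{n-q}.$$
The cycle class $\mu_*(G_V\cdot(-G)^{q-1})$ has dimension $n-q$ and is supported on $V$, so it is of the form $e[V]$. As $V$ is a component of the zero set of $\fa$, we have $G=G_V$ over the generic point of $V$. Hence $e$ is the coefficient of $[V]$ in the Segre class of $\fa$, that is, the Samuel multiplicity of $\fa$ in the regular local ring $\scO_{M,V}$ \cite[\S4.2--4.3]{Fu98}. In this ring $\fa\subset\mathfrak m^{\ord_V\fa}$, so $e\geq(\ord_V\fa)^q$. The lemma follows from $\nu(S,V)=\lambda\ord_V\fa$.
\end{proof}

\subsection{Proof of Theorem \ref{thmbase}}

Lemma \ref{segre} only sees the components of a polar set. A subvariety with large Lelong number may be hidden inside a bigger one with small Lelong number. To deal with this we attenuate the singularities at $n$ successive levels.

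Let $T$ be given by Lemma \ref{loss}. Fix a K\"ahler form $\chi\in\beta$ and $a>0$ with $T\geq2a\chi$. Put $c=\delta/(nB)$. Let $A_0$ be the polar set of $T$ and let $A_j=E_{jc}(T)$ for $1\leq j\leq n$, so that
$$M\supsetneq A_0\supset A_1\supset\dots\supset A_n .$$
Set $T_0=T$. For $1\leq j\leq n$, Theorem \ref{demailly}(1) at the level $jc$ gives a current $T_j\in\alpha-(1-\delta)\beta$, less singular than $T$ and smooth outside $A_j$. Since $jcB\leq\delta$, we can arrange that
\begin{equation}\label{Tj}
T_j\geq(a-\delta)\chi,\qquad\nu(T_j,\cdot)=\max\{\nu(T,\cdot)-jc,0\}\qquad(0\leq j\leq n).
\end{equation}
In particular $T_n+\delta\chi$ is a K\"ahler current in $\alpha-(1-2\delta)\beta$ which is smooth outside $A_n$.

Define $Z_q$ as the union of the subvarieties of codimension $q$ that are irreducible components of both $A_{q-1}$ and $A_q$. We claim that
$$A_n\subset Z_1\cup\dots\cup Z_n .$$
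Let $x\in A_n$, and let $f(j)$ be the codimension of $A_j$ at $x$. The function $f$ is non-decreasing on $\{0,\dots,n\}$, with values in $\{1,\dots,n\}$. Let $q$ be the least index with $f(q)\leq q$. It exists because $f(n)\leq n$, and $q\geq1$. By minimality $f(q-1)\geq q$, so $f(q-1)=f(q)=q$. Thus $x$ lies on a component of $A_q$ of codimension $q$. This is also a component of $A_{q-1}$, because $f(q-1)=q$. Hence $x\in Z_q$, as claimed.

It remains to prove \eqref{degbound}. Fix $q$ and $0<\epsilon<\min\{a,c\}$. Apply Theorem \ref{demailly}(2) to $T_{q-1}$. We obtain a current $S\in\alpha-(1-\delta)\beta$ with analytic singularities, less singular than $T$, such that $S+\delta\chi\geq0$. By \eqref{Tj}, the polar set of $S$ is contained in $A_{q-1}$, and $\nu(S,\cdot)\geq c-\epsilon>0$ on $A_q$. Consequently every component of $Z_q$ is a component of the polar set of $S$.

Pass to a common resolution of $S$ and $T$. The class
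$$\alpha-F_S-(1-2\delta)\beta=P_{S+\delta\chi}$$
is nef. Moreover $F_S\leq F_T$, so $(\alpha-F_S)^n\geq(\alpha-F_T)^n$ by \eqref{mono}. Lemmas \ref{segre} and \ref{loss} now give
$$(1-2\delta)^{n-q}(c-\epsilon)^q\,\beta^{n-q}\cdot Z_q\leq\alpha^n-(\alpha-F_S)^n\leq n\delta^{-n}\Delta .$$
The set $Z_q$ does not depend on $\epsilon$. Letting $\epsilon\to0$ yields \eqref{degbound} and completes the proof of Theorem \ref{thmbase}. \qed

\section{Relationship with J-stability and CSCK metrics}\label{sectJ}

\subsection{Conditions for the existence of critical metrics}

From now on $\beta=H$ is an ample line bundle such that
\begin{equation}\label{hyp}
H-K_M\ \text{is nef}.
\end{equation}
If $K_M$ is ample we may take $H=K_M$. If $-K_M$ is nef, every ample $H$ satisfies \eqref{hyp}. In general a multiple of any ample line bundle does, and rescaling $\chi$ does not affect \eqref{critical}.

The \emph{degree} of an algebraic set is the sum of $H^{\dim V}\cdot V$ over its irreducible components $V$. Let $d(M,H)$ be the least degree of an irreducible subvariety of positive dimension, $M$ included. Thus
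$$1\leq d(M,H)\leq H^n .$$

\begin{lemma}\label{tangent}
Under \eqref{hyp}, the number $B=3n^4$ is a curvature bound for $H$.
\end{lemma}

\begin{proof}
Let $m=(n^2+n+2)/2$. The line bundle $A=K_M+mH$ is globally generated by Angehrn--Siu \cite{AS95}. It is ample, since $m\geq n+2$ and $K_M+(n+1)H$ is nef by the cone theorem. Hence $N=K_M+(n+2)A$ is very ample \cite[Example 1.8.23]{La04}. On a projective space $\Omega^{n-1}(n)$ is globally generated. So the same holds for
$$\Omega_M^{n-1}\otimes\scO(nN)=T_M\otimes\scO(K_M+nN).$$
Now $K_M+nN=(n^2+3n+1)K_M+n(n+2)mH$. The two coefficients add up to $\frac12(n^4+3n^3+6n^2+10n+2)$, which is less than $3n^4$ for $n\geq2$. By \eqref{hyp}, $3n^4H-(K_M+nN)$ is ample. Therefore $T_M\otimes\scO(3n^4H)$ is an ample vector bundle.
\end{proof}

\begin{newTheorem}\label{thmreider}
Let $H$ be an ample line bundle with $H-K_M$ nef, and let $\alpha$ be any K\"ahler class. There is an algebraic subset $Z\subset M$, possibly empty or equal to $M$, such that
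$$\deg Z\leq(2n)^{7n}\,\Delta(\alpha,H)$$
and the following hold.
\begin{enumerate}
\item If $Z\neq M$, then $n\gamma\alpha-(n-1)H$ contains a K\"ahler current which is smooth outside $Z$.
\item Every destabilizing subvariety is contained in $Z$.
\end{enumerate}
\end{newTheorem}

\begin{proof}
Put $\delta=1/(2n)$. If $(n-1)\Delta\geq\delta^nH^n$, we take $Z=M$. Otherwise we apply Theorem \ref{thmbase} with $B=3n^4$ and take $Z=\bigcup Z_q$. Then (1) holds. We have $(1-2\delta)^{-(n-q)}\leq(1+\frac1{n-1})^{n-1}<e$ and $nB/\delta=6n^6\geq384$. Hence
$$\deg Z\leq e\,n(2n)^n\Delta\sum_{q=1}^n(6n^6)^q\leq3n(12n^7)^n\Delta\leq(2n)^{7n}\Delta .$$

Let $V\not\subset Z$ be irreducible of dimension $p$, with $0<p<n$. The current in (1) is smooth at the general point of $V$. It can therefore be pulled back to a desingularization of $V$, where it dominates the pull-back of a K\"ahler form. This gives
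$$n\gamma\,\alpha^p\cdot V>(n-1)H\cdot\alpha^{p-1}\cdot V\geq p\,H\cdot\alpha^{p-1}\cdot V,$$
so $V$ is not destabilizing.
\end{proof}

By \cite{DP21,So20}, the solvability of \eqref{critical} is thus decided by testing \eqref{destab} inside a set of degree at most $(2n)^{7n}\Delta$. When the deficit is small, nothing is left to test. To state the consequences we recall the following.

\begin{theorem}[\cite{We06,SW08,CC21}]\label{weinkove}
Let $\chi\in\beta$ be a K\"ahler form, and suppose that some K\"ahler form $\omega\in\alpha$ satisfies $n\gamma\omega-(n-1)\chi>0$. Then the J-flow converges smoothly to a critical metric, from any initial metric in $\alpha$. If moreover $\beta=K_M$, the Mabuchi functional of $\alpha$ is proper and $\alpha$ contains a CSCK metric.
\end{theorem}

\begin{newcorollary}\label{corJ}
Let $H$ be an ample line bundle with $H-K_M$ nef, and let $\alpha$ be a K\"ahler class such that
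$$\Delta(\alpha,H)<(2n)^{-7n}\,d(M,H).$$
Then $n\gamma\alpha-(n-1)H$ is a K\"ahler class. For every K\"ahler form $\chi\in c_1(H)$ the hypothesis of Theorem \ref{weinkove} holds, and the J-flow converges to a critical metric.
\end{newcorollary}

\begin{proof}
The set $Z$ of Theorem \ref{thmreider} has degree less than $d(M,H)$, so it is finite. Let $R\in n\gamma\alpha-(n-1)H$ be a K\"ahler current which is smooth outside $Z$. Choose disjoint coordinate balls centred at the points of $Z$. Add to the potential of $R$ a small multiple of a cut-off of $\log|z|$ in each ball. We may then assume that $R=dd^c\psi$ on each ball, with $\psi$ strictly plurisubharmonic and $\psi(z)\to-\infty$ as $z\to0$. Replace $\psi$ by a regularized maximum of $\psi$ and $|z|^2-C$. For large $C$ nothing changes near the boundary of the ball, and we obtain a K\"ahler form $\kappa$ in the class of $R$.

The K\"ahler form $\omega=(\kappa+(n-1)\chi)/(n\gamma)$ lies in $\alpha$, and $n\gamma\omega-(n-1)\chi=\kappa>0$.
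\end{proof}

\begin{remark}
Suppose that $\alpha=c_1(L)$ in Corollary \ref{corJ}. Then $(M,L,H)$ is uniformly J-stable \cite{GC21}. By Dervan--Keller \cite{DK}, it has J-balanced metrics at all large levels, and they converge to the critical metric.
\end{remark}

\subsection{Conditions for the existence of CSCK metrics}

\begin{newTheorem}\label{thmcsck}
Let $M$ be a projective manifold of dimension $n\geq2$ with $K_M$ ample, and let $\alpha$ be a K\"ahler class such that
$$\frac{(K_M\cdot\alpha^{n-1})^n}{(\alpha^n)^{n-1}}<K_M^n+(2n)^{-7n}\,d(M,K_M).$$
Then $\alpha$ contains a CSCK metric, and $(M,\alpha)$ is uniformly K-stable. In particular this holds under \eqref{main}.
\end{newTheorem}

\begin{proof}
Apply Corollary \ref{corJ} and Theorem \ref{weinkove} with $H=K_M$. The automorphism group of $M$ is finite, so the existence of a CSCK metric implies uniform K-stability in the K\"ahler sense \cite{DR17}. The last assertion follows from $d(M,K_M)\geq1$.
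\end{proof}

Equivalently, if $\alpha$ contains no CSCK metric, then $M$ has a subvariety of positive dimension whose canonical degree is at most $(2n)^{7n}\Delta(\alpha,K_M)$.

\begin{remark}\label{surfaces}
In dimension two there is an elementary argument with a better constant. Let $M$ be a minimal surface of general type, let $\alpha$ be a K\"ahler class scaled so that $K_M\cdot\alpha=\alpha^2$, and put $\Delta=\alpha^2-K_M^2$. The class $\alpha-K_M$ is orthogonal to $\alpha$ and has square $-\Delta$. Suppose that an irreducible curve $C$ has $k=K_M\cdot C>2\alpha\cdot C$. Then $k\geq1$, adjunction gives $-C^2\leq k+2$, and $\alpha^2\geq K_M^2\geq1$. The Cauchy--Schwarz inequality in $\alpha^\perp$ yields
$$\frac{k^2}4<((\alpha-K_M)\cdot C)^2\leq\Delta\Big(\frac{(\alpha\cdot C)^2}{\alpha^2}-C^2\Big)\leq\Delta\Big(\frac{k^2}4+k+2\Big),$$
so $\Delta>1/13$. Thus $2\alpha-K_M$ is nef when $\Delta\leq1/13$, and $\alpha$ then contains a CSCK metric by \cite{LSY15,CC21}.

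For $n\geq3$ we do not know whether a dimensional constant exists when $K_M$ is only nef and big. Lemma \ref{tangent} fails in that case.
\end{remark}

It would be natural to hope that the allowed deficit grows with $K_M^n$. The next examples show that it cannot. They come from the known instability of polarizations close to a contraction with bad singularities, as in \cite{Ro06,Od13}.

\begin{proposition}\label{example}
For each $n\geq2$ there are $n$-folds $M$, with $K_M$ ample and $K_M^n$ arbitrarily large, that carry a rational K\"ahler class $\alpha$ with $\Delta(\alpha,K_M)<2^n(n+2)$ and no CSCK metric.
\end{proposition}

\begin{proof}
Let $m=n+2$ and $k\geq3$. On the blow-up of $\pr^{n+1}$ at a point, let $h$ be the hyperplane class and $E$ the exceptional divisor. The class $xh-yE$ is ample for $x>y>0$. Let $M$ be a general member of the very ample system $|(k+m)h-mE|$. By adjunction $K_M=kh-2E$, which is ample. On $M$ we have $h\cdot E=0$ and $(-E)^n=-m$. Put $v=(kh)^n=k^n(k+m)$, so that $K_M^n=v-2^nm$.

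For rational $0<s<1$ let $\alpha_s=kh-sE$. Then
$$\alpha_s^n=v-s^nm,\qquad K_M\cdot\alpha_s^{n-1}=v-2s^{n-1}m .$$
The corresponding constant $\gamma_s$ is less than $1$ and tends to $1$ as $s\to0$. Hence $\Delta(\alpha_s,K_M)<v-K_M^n=2^nm$.

The class $\alpha_s-xE$ is ample for $0\leq x\leq1$. If $\alpha_s$ contains a CSCK metric, it is slope semistable by Ross--Thomas \cite{RT06}. Their inequality for the divisor $E$, with parameter $1$, reads
$$\int_0^1\Big((K_M+E)\cdot(\alpha_s-xE)^{n-1}-\gamma_s(\alpha_s-xE)^n\Big)dx\geq0 .$$
As $s\to0$, the left-hand side tends to $m\int_0^1(x^n-x^{n-1})\,dx<0$. So $\alpha_s$ contains no CSCK metric for small $s$.
\end{proof}

\begin{remark}
For a normalized class, another natural Chern number is $\alpha^n-K_M^2\cdot\alpha^{n-2}$. It equals $\Delta$ on surfaces. For $n\geq3$ it tends to zero along the classes $\gamma_s\alpha_s$ above as $s\to0$. It therefore cannot replace $\Delta$ in Theorem \ref{thmcsck}.
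\end{remark}

\section{A uniform ball in the K\"ahler cone}\label{sectball}

So far we have assumed that $\alpha$ is K\"ahler. We now show that near $H$ this too follows from a Chern inequality. A class $\eta\in H^{1,1}(M,\mathbb R)$ is \emph{primitive} if $\eta\cdot H^{n-1}=0$. Its \emph{Hodge norm} is given by $\|\eta\|^2=-\eta^2\cdot H^{n-2}$.

\begin{newTheorem}\label{thmball}
Let $H$ be an ample line bundle with $H-K_M$ nef, and let $\eta$ be a primitive class with
$$\|\eta\|^2<(2n)^{-8n}\,d(M,H).$$
Then $\alpha=H+\eta$ is a K\"ahler class and satisfies the hypothesis of Corollary \ref{corJ}. In particular, if $H=K_M$, then $\alpha$ contains a CSCK metric.
\end{newTheorem}

We first control the higher powers of $\eta$.

\begin{lemma}\label{moments}
Let $\eta$ be primitive, with $H+\eta$ and $H-\eta$ K\"ahler. Then the numbers $m_k=\eta^k\cdot H^{n-k}$ satisfy $|m_k|\leq(2n)^{k-2}\|\eta\|^2$ for $2\leq k\leq n$.
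\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=2$ being the definition. Let $3\leq k\leq n$. For $\sigma\in\{\pm1\}^{k-2}$ put $C_\sigma=H^{n-k}\prod_i(H+\sigma_i\eta)$ and
$$x_\sigma=\eta^2\cdot C_\sigma,\qquad y_\sigma=\eta\cdot H\cdot C_\sigma,\qquad z_\sigma=H^2\cdot C_\sigma>0 .$$
Inequality \eqref{KT} for $H+\eta$ and $H$ gives $x_\sigma z_\sigma\leq y_\sigma^2$. Since $H\pm\eta$ are K\"ahler, $|y_\sigma|\leq z_\sigma$. Hence $x_\sigma\leq|y_\sigma|$, and so $|x_\sigma|\leq-x_\sigma+2|y_\sigma|$.

We have $m_1=0$ and $(1+\frac1{2n})^n<2$. The induction hypothesis therefore gives
$$|y_\sigma|\leq\sum_{j=1}^{k-2}\binom{k-2}{j}|m_{j+1}|\leq\frac{(2n+1)^{k-2}}{2n}\|\eta\|^2\leq2(2n)^{k-3}\|\eta\|^2 .$$
The average of $x_\sigma$ over $\sigma$ is $-\|\eta\|^2$, and the average of $\sigma_1\cdots\sigma_{k-2}\,x_\sigma$ is $m_k$. Thus
$$|m_k|\leq\big(1+4(2n)^{k-3}\big)\|\eta\|^2\leq(2n)^{k-2}\|\eta\|^2,$$
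because $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmball}]
Assume first that $H+\eta$ and $H-\eta$ are K\"ahler. Put $b=H^n$ and $\theta=2(2n)^{n-2}\|\eta\|^2/b$. Since $d(M,H)\leq b$, we have $\theta\leq1/(4n)$. By Lemma \ref{moments}, both $|\alpha^n-b|$ and $|H\cdot\alpha^{n-1}-b|$ are at most
$$\sum_{k=2}^n\binom nk(2n)^{k-2}\|\eta\|^2\leq\frac{(2n+1)^n}{(2n)^2}\|\eta\|^2\leq\theta b .$$
It follows that $\gamma\leq(1+\theta)/(1-\theta)\leq2$, and that
$$\Delta(\alpha,H)\leq b\Big(\frac{(1+\theta)^n}{(1-\theta)^{n-1}}-1\Big)\leq b\Big(\frac1{1-2n\theta}-1\Big)\leq4n\theta b\leq(2n)^n\|\eta\|^2 .$$
So $\alpha$ satisfies the hypothesis of Corollary \ref{corJ}. That corollary shows that $n\gamma\alpha-(n-1)H$ is K\"ahler. As $\gamma\leq2$, the class $\alpha-\frac14H$ is K\"ahler too.

In general, let $I$ be the set of $s\in[0,1]$ such that $H+s\eta$ and $H-s\eta$ are K\"ahler. It is open and contains $0$. For $s\in I$, the previous paragraph applies to $\pm s\eta$ and shows that $H\pm s\eta-\frac14H$ are K\"ahler. At a limit point of $I$ these classes are nef, so $H\pm s\eta$ are K\"ahler. Hence $I$ is closed, $I=[0,1]$, and the first paragraph applies to $\eta$. The last assertion follows from Theorem \ref{thmcsck}.
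\end{proof}

Applying Theorem \ref{thmball} to multiples of $\eta$ and passing to the limit, we obtain the following statement about the nef cone.

\begin{newcorollary}\label{cornef}
Let $H$ be an ample line bundle with $H-K_M$ nef. For every primitive class $\eta$, the classes $(2n)^{4n}\|\eta\|\,H\pm\eta$ are nef. In particular, for every curve $C\subset M$,
$$|\eta\cdot C|\leq(2n)^{4n}\,\|\eta\|\;H\cdot C .$$
\end{newcorollary}

This may be compared with the effective forms of Matsusaka's theorem \cite{Si93}, which also deduce positivity from intersection numbers. Here the bound is linear in the Hodge norm, applies to transcendental classes, and does not involve $H^n$. It holds with the same constant for all canonically polarized manifolds, and for all polarized Calabi--Yau manifolds, of dimension $n$.

\begin{thebibliography}{SSD26}

\bibitem[AS95]{AS95} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995).

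\bibitem[Bo02]{Bo02} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem[GC21]{GC21} G.~Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[Ch00]{Ch00} X.X.~Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000).

\bibitem[CC21]{CC21} X.X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. 34 (2021).

\bibitem[DP21]{DP21} V.~Datar and V.~Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021).

\bibitem[De92]{De92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

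\bibitem[DK]{DK} R.~Dervan and J.~Keller, \emph{A finite dimensional approach to Donaldson's J-flow}, Comm. Anal. Geom. 27 (2019).

\bibitem[DR17]{DR17} R.~Dervan and J.~Ross, \emph{K-stability for K\"ahler manifolds}, Math. Res. Lett. 24 (2017).

\bibitem[DN06]{DN06} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. 16 (2006).

\bibitem[Do99]{Do99} S.K.~Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3 (1999).

\bibitem[Fu98]{Fu98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HK]{HK} Y.~Hashimoto and J.~Keller, \emph{About J-flow, J-balanced metrics, uniform J-stability and K-stability}, arXiv preprint, May 2017.

\bibitem[La04]{La04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LS15]{LS15} M.~Lejmi and G.~Sz\'ekelyhidi, \emph{The J-flow and stability}, Adv. Math. 274 (2015).

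\bibitem[LSY15]{LSY15} H.~Li, Y.~Shi and Y.~Yao, \emph{A criterion for the properness of the K-energy in a general K\"ahler class}, Math. Ann. 361 (2015).

\bibitem[Liu26]{Liu26} J.~Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the J-equation}, arXiv:2609.14713.

\bibitem[Od13]{Od13} Y.~Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. 177 (2013).

\bibitem[Re88]{Re88} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Ro06]{Ro06} J.~Ross, \emph{Unstable products of smooth curves}, Invent. Math. 165 (2006).

\bibitem[RT06]{RT06} J.~Ross and R.~Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006).

\bibitem[Si93]{Si93} Y.-T.~Siu, \emph{An effective Matsusaka big theorem}, Ann. Inst. Fourier 43 (1993).

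\bibitem[SSD26]{SSD26} P.~Sivaram and Z.~Sj\"ostr\"om Dyrefelt, \emph{Finiteness and rigidity of optimal destabilizing subvarieties for the J-equation}, arXiv:2608.31122.

\bibitem[So20]{So20} J.~Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem[SW08]{SW08} J.~Song and B.~Weinkove, \emph{On the convergence and singularities of the J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[Tr26]{Tr26} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.

\bibitem[We06]{We06} B.~Weinkove, \emph{On the J-flow in higher dimensions and the lower boundedness of the Mabuchi energy}, J. Differential Geom. 73 (2006).

\bibitem[WN19]{WN19} D.~Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S.~Boucksom, J. Amer. Math. Soc. 32 (2019).

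\end{thebibliography}

\end{document}
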